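\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Os}{\mathscr O}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathcal Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}

\title[Primitive ideals of twisted function algebras]{Primitive ideals of twisted function algebras: a short proof}
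\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be a Hopf $2$-cocycle, with support $H$, for a complex affine
algebraic group $G$. Gelaki recently proved that $\Os(G)_J$ is simple
exactly when $J$ is minimal, that its primitive ideals are maximal and
form one $G$-orbit homeomorphic to $G/H$, and that each primitive
quotient is the twisted function algebra of $H$. We deduce all of this
from the bijectivity of the canonical map
$a\otimes m\mapsto a_{(1)}\otimes a_{(2)}m$, applied once to an ideal and
once to a simple module. No localization or covering of $G/H$ is needed,
and the single-orbit statement is proved without reference to the
support. The proof also describes all two-sided ideals of $\Os(G)_J$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

Fix an {\bf affine algebraic group} $G$ over $\C$ and a Hopf $2$-cocycle
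$J$ for $\Os(G)$. Deforming the product of $\Os(G)$ by $J$ on the right
gives the one-sided twisted function algebra $\Os(G)_J$, on which $G$
still acts by left translations. For {\bf finite} $G$ this algebra is
semisimple, $G$ permutes its blocks transitively, and there is just one
block exactly when $J$ is minimal \cite{Mo,EG}. For general $G$, Gelaki
attached to $J$ a closed subgroup $H$, its support
\cite[Theorem~3.1]{G}. He settled the simplicity problem for connected
nilpotent groups, and asked how much of the finite picture survives for
{\bf arbitrary} $G$ \cite[Question~6.1]{G}. (Two-sided twists, which play
no role here, are studied in \cite{GII,BG}.)

The answer is given in \cite[Theorems~3.2 and~3.4]{GIII}. The algebra
$\Os(G)_J$ is simple exactly when $J$ is minimal, and in general
\[
 \Prim(\Os(G)_J)=\Max(\Os(G)_J)\cong G/H
\]
as topological $G$-spaces, every primitive quotient being the twisted
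function algebra of $H$. The proof given there, the only one known to us,
has to contend with the fact that $G/H$ need not be affine. It covers
$G/H$ by affine charts coming from Chevalley's theorem, shows that the
semi-invariants defining the charts are normal, identifies the resulting
Ore localizations, and computes their fibers
\cite[Lemmas~2.5--2.7]{GIII}. Disconnected groups require a further
reduction.

Our purpose is to prove the same theorems without any of these steps. We
use one fact: for every $\Os(G)_J$-module $M$, the map
\[
 \gamma_M:\Os(G)\otimes M\longrightarrow\Os(G)\otimes M,\qquad
 a\otimes m\longmapsto a_{(1)}\otimes a_{(2)}m,
\]
is bijective (Lemma~\ref{lem:canonical}). In Proposition~\ref{prop:ideals}
we take $M$ to be an {\bf ideal}, and find that the two-sided ideals of
$\Os(G)_J$ are the right $H$-stable ideals of $\Os(G)$. In
Proposition~\ref{prop:translate} we take $M$ to be {\bf simple}, and find
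that every proper ideal has a translate that annihilates $M$. The two
theorems, which appear below as Theorems~\ref{thm:simple}
and~\ref{thm:main}, are then immediate. The existence of the support,
which is needed to state them, is the only result we quote about Hopf
$2$-cocycles.

The bijectivity of $\gamma_M$ is the familiar Galois property of cleft
comodule algebras \cite{DT}. The idea of playing it against the $R$-form
to show that ideals are subcomodules is Gelaki's
\cite[Lemma~2.4]{GIII}. Proposition~\ref{prop:ideals} recasts that
argument so that it applies to nonminimal $J$ and avoids the two-sided
twist. Like \cite{GIII}, we use Dixmier's form of Schur's lemma. The new
step is Proposition~\ref{prop:translate}. Its closest relative is the
theorem of M{\oe}glin--Rentschler, Vonessen and Lorenz that, for a rational
action of $G$ on an algebra, rational ideals containing the same largest
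$G$-stable ideal are conjugate \cite[Theorem~1]{L}. The single-orbit
statement could also be reached through that theorem, whose proof involves
extended centroids and invariant subfields of $\C(G)$. We do not use it.

Section~\ref{sec:preliminaries} sets up notation and proves two lemmas.
Section~\ref{sec:ideals} contains the proof of the main theorem.
Section~\ref{sec:solvable} is a supplement, independent of
Section~\ref{sec:ideals}, in which we condense the proof of the Ore
presentation for connected solvable groups \cite[Theorem~4.3]{GIII}.

\section{Preliminaries}\label{sec:preliminaries}

The ground field is $\C$, algebras are unital, and modules are left
modules. Algebraic groups are identified with their sets of $\C$-points
and may be disconnected. We set $A:=\Os(G)$, with coproduct
$\Delta(a)=a_{(1)}\otimes a_{(2)}$, counit $\eps$ and antipode $S$. We
write $\I(Y)\subseteq A$ for the ideal of a closed set $Y\subseteq G$, and
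$\Z(I)\subseteq G$ for the zero set of $I\subseteq A$. Primitive ideals
are annihilators of simple modules, so maximal two-sided ideals are
primitive.

\subsection{Hopf \texorpdfstring{$2$}{2}-cocycles and their supports}
\label{sec:cocycles}

A {\bf Hopf $2$-cocycle} for $G$ is an element $J\in(A\otimes A)^*$,
invertible for the convolution product $*$, for which
\begin{equation}\label{eq:product}
 a\cdot_Jb:=a_{(1)}b_{(1)}J(a_{(2)},b_{(2)})
\end{equation}
is an associative product with unit $1$. We denote the resulting algebra
by
\[
 B:=\Os(G)_J.
\]
Thus $A$ and $B$ are the same vector space, of at most countable
dimension. By \eqref{eq:product}, $\Delta:B\to A\otimes B$ is an algebra
map. Evaluating its first factor at points of $G$, we see that the left
translations $(g\cdot a)(x):=a(g^{-1}x)$ are automorphisms of $B$.

Put $J_{21}(a,b):=J(b,a)$. The {\bf $R$-form} of $J$ is
$R^J:=J_{21}^{-1}*J$, and $J$ is {\bf minimal} if $R^J(a,-)=0$ only for
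$a=0$.

The cocycles {\bf gauge equivalent} to $J$ are those of the form
$J^\xi:=(\xi\circ\mathrm{mult})*J*(\xi^{-1}\otimes\xi^{-1})$, where
$\xi\in A^*$ is invertible and $\xi(1)=1$. The map
$a\mapsto a_{(1)}\xi(a_{(2)})$ is a $G$-equivariant algebra isomorphism
$\Os(G)_J\to\Os(G)_{J^\xi}$. Also
$R^{J^\xi}=(\xi\otimes\xi)*R^J*(\xi^{-1}\otimes\xi^{-1})$, so minimality is
gauge invariant.

According to \cite[Theorem~3.1]{G}, $J$ is gauge equivalent to
\begin{equation}\label{eq:support}
 J^{\mathrm s}:=J_H\circ(\pi\otimes\pi)
\end{equation}
for some closed subgroup $H\subseteq G$ and some minimal Hopf $2$-cocycle
$J_H$ for $H$, where $\pi:A\to\Os(H)$ is restriction. One calls $H$ the
{\bf support} of $J$, and $J^{\mathrm s}$ a {\bf support representative}.
Since $\pi$ is a Hopf algebra map, the inverse and the $R$-form of
$J^{\mathrm s}$ are obtained from those of $J_H$ by composing with
$\pi\otimes\pi$. A subspace $I\subseteq A$ is {\bf right $H$-stable} if it
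is preserved by right translations by $H$, that is, if
$b_{(1)}\otimes\pi(b_{(2)})\in I\otimes\Os(H)$ for all $b\in I$.

\subsection{The canonical map}

For $K\in(A\otimes A)^*$, define an operator on $A\otimes A$ by
\[
 \widehat K(a\otimes b):=a_{(1)}\otimes b_{(1)}K(a_{(2)},b_{(2)}).
\]
Then $\widehat{K*L}=\widehat K\widehat L$, so $\widehat J$ is invertible.
The operator $\beta(a\otimes b):=a_{(1)}\otimes a_{(2)}b$ is invertible as
well, with inverse $a\otimes b\mapsto a_{(1)}\otimes S(a_{(2)})b$. As $A$
is commutative, \eqref{eq:product} gives
\begin{equation}\label{eq:factor}
 \beta\widehat J(a\otimes b)=a_{(1)}\otimes(a_{(2)}\cdot_Jb),\qquad
 \beta\widehat{J_{21}}(a\otimes b)=a_{(1)}\otimes(b\cdot_Ja_{(2)}).
\end{equation}

\begin{lemma}\label{lem:canonical}
For every $B$-module $M$, the map
\[
 \gamma_M:A\otimes M\longrightarrow A\otimes M,\qquad
 a\otimes m\longmapsto\Delta(a)(1\otimes m)=a_{(1)}\otimes a_{(2)}m,
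\]
is bijective.
\end{lemma}

\begin{proof}
By \eqref{eq:factor}, $\gamma_B=\beta\widehat J$ is an automorphism of the
right $B$-module $A\otimes B$, and $\gamma_M=\gamma_B\otimes_B\id_M$.
\end{proof}

\subsection{Simple modules}

The following is a standard consequence of Dixmier's lemma
\cite[Lemma~0.5.2]{W}, whose proof we include.

\begin{lemma}\label{lem:schur}
Let $M$ be a simple $B$-module and $V$ a vector space. Every
$B$-submodule of $V\otimes M$ equals $W\otimes M$ for some subspace
$W\subseteq V$.
\end{lemma}

\begin{proof}
The division algebra $\End_B(M)$ embeds linearly in the cyclic module $M$,
so its dimension is at most countable. A nonscalar element $\phi$ of it
would be transcendental over $\C$, and the uncountably many elements
$(\phi-c)^{-1}$, $c\in\C$, would be linearly independent. Hence
$\End_B(M)=\C$, and every $B$-linear map $M\to V\otimes M$ has the form
$m\mapsto v\otimes m$. Since $V\otimes M$ is a direct sum of copies of
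$M$, each of its submodules is a sum of images of such maps.
\end{proof}

\section{Ideals of one-sided twisted function algebras}\label{sec:ideals}

\subsection{Two-sided ideals and simplicity}

We first apply Lemma~\ref{lem:canonical} to an ideal.

\begin{proposition}\label{prop:ideals}
Suppose that $J=J^{\mathrm s}$ is as in \eqref{eq:support}. Then the
two-sided ideals of $B$ are exactly the right $H$-stable ideals of $A$. In
particular, $\I(H)$ is a maximal ideal of $B$.
\end{proposition}

\begin{proof}
Let $I$ be a two-sided ideal of $B$. By \eqref{eq:factor} and
Lemma~\ref{lem:canonical} for $M=I$,
\[
 \beta\widehat{J_{21}}(A\otimes I)\subseteq A\otimes I
 =\beta\widehat J(A\otimes I).
\]
Hence $A\otimes I$ is preserved by
$\widehat J^{\,-1}\widehat{J_{21}}=\widehat{R^J_{21}}$. Applying
$\eps\otimes\id$, we get
\[
 b_{(1)}R^J(b_{(2)},a)\in I\qquad(a\in A,\ b\in I).
\]
So if $b\in I$ and $\varphi\in A^*$ vanishes on $I$, then
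$c:=\varphi(b_{(1)})\pi(b_{(2)})$ satisfies $R^{J_H}(c,-)=0$. As $J_H$ is
minimal, $c=0$. Thus $I$ is right $H$-stable.

Now let $I$ be any right $H$-stable subspace. Since $J^{\pm1}$ factor
through $\pi\otimes\pi$, the operator $\widehat J$ maps each of
$I\otimes A$ and $A\otimes I$ onto itself. The product of $B$ is
$\widehat J$ followed by the product of $A$, so
$I\cdot_JA=IA=A\cdot_JI$. Therefore $I$ is a two-sided ideal of $B$ if and
only if it is an ideal of $A$.

Finally, a proper right $H$-stable ideal containing $\I(H)$ has a zero in
$H$. It then vanishes on all of $H$, so it equals $\I(H)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.2]{GIII}}]\label{thm:simple}
For a Hopf $2$-cocycle $J$ for $G$ with support $H$,
\[
 J\text{ is minimal}\iff H=G\iff\Os(G)_J\text{ is simple}.
\]
\end{theorem}

\begin{proof}
By \S\ref{sec:cocycles} we may take $J=J^{\mathrm s}$. Then $\I(H)=\ker\pi$
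is the kernel of $a\mapsto R^J(a,-)$, and it is a maximal ideal of $B$ by
Proposition~\ref{prop:ideals}. So each of the three conditions says that
$\I(H)=0$.
\end{proof}

\subsection{Primitive and maximal ideals}

We next apply Lemma~\ref{lem:canonical} to a simple module. Here $J$ is
arbitrary.

\begin{proposition}\label{prop:translate}
Let $Q$ be a proper two-sided ideal of $B$, and let $M$ be a simple
$B$-module. Then $g^{-1}\cdot Q$ annihilates $M$ for some $g\in G$.
\end{proposition}

\begin{proof}
The algebra $A\otimes B$ acts on $A\otimes M$. Consider the subspace
\[
 N:=\Delta(Q)(A\otimes M).
\]
It is stable under the central subalgebra $A\otimes1$, and under
$\Delta(B)$ because $Q$ is a left ideal. Since
$1\otimes b=(S(b_{(1)})\otimes1)\Delta(b_{(2)})$, it is also stable under
$1\otimes B$. By Lemma~\ref{lem:schur}, $N=\mathfrak a\otimes M$ for a
subspace $\mathfrak a\subseteq A$, which must be an ideal of $A$.

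Surjectivity of $\gamma_M$ says that $A\otimes M=\Delta(B)(1\otimes M)$.
As $Q$ is a right ideal, it follows that
\[
 N=\Delta(Q)(1\otimes M)=\gamma_M(Q\otimes M).
\]
Since $\gamma_M$ is injective and $Q\neq B$, we have $N\neq A\otimes M$. So
$\mathfrak a$ is proper, and has a zero $g\in G$. For $q\in Q$ and $m\in M$,
evaluating the first factor of
$q_{(1)}\otimes q_{(2)}m\in\mathfrak a\otimes M$ at $g$ gives
$(g^{-1}\cdot q)m=0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem~3.4]{GIII}}]\label{thm:main}
Let $J$ be a Hopf $2$-cocycle, with support $H$, for an affine algebraic
group $G$.
\begin{enumerate}
\item The sets $\Prim(\Os(G)_J)$ and $\Max(\Os(G)_J)$ coincide, and $G$
acts on them transitively.
\item Let $J^{\mathrm s}=J_H\circ(\pi\otimes\pi)$ be a support
representative, let $\Phi:\Os(G)_J\to\Os(G)_{J^{\mathrm s}}$ be a
$G$-equivariant algebra isomorphism, and put $P_{gH}:=\Phi^{-1}(\I(gH))$.
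Then
\begin{equation}\label{eq:param}
 G/H\longrightarrow\Prim(\Os(G)_J),\qquad gH\longmapsto P_{gH},
\end{equation}
is a $G$-equivariant homeomorphism from the Zariski topology to the
hull--kernel topology, and $\Os(G)_J/P_{gH}\cong\Os(H)_{J_H}$ for every
$g\in G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix a maximal ideal $Q$ of $B$. For any simple module $M$,
Proposition~\ref{prop:translate} gives $g^{-1}\cdot Q\subseteq\Ann(M)$ for
some $g$, and equality holds by maximality. Thus
\[
 \Prim(B)\subseteq G\cdot Q\subseteq\Max(B)\subseteq\Prim(B).
\]

(2) We may assume that $J=J^{\mathrm s}$ and $\Phi=\id$. The ideal $\I(H)$
is maximal by Proposition~\ref{prop:ideals}, and $g\cdot\I(H)=\I(gH)$. So
\eqref{eq:param} is well defined and equivariant, and it is surjective by
(1). It is injective because $\Z(\I(gH))=gH$. By \eqref{eq:product},
$\pi:B\to\Os(H)_{J_H}$ is a surjective algebra map, whence
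$B/\I(gH)\cong B/\I(H)\cong\Os(H)_{J_H}$.

Under \eqref{eq:param}, the hull of an ideal $I$ of $B$ corresponds to
$\{gH\mid gH\subseteq\Z(I)\}$. By Proposition~\ref{prop:ideals}, the sets
$\Z(I)$ are exactly the closed unions of cosets $gH$. Since $G/H$ carries
the quotient topology, the hulls correspond exactly to its closed subsets.
\end{proof}

We also recover \cite[Corollaries~3.5 and~3.8]{GIII}.

\begin{corollary}
The Jacobson radical of $\Os(G)_J$, and hence its prime radical, is zero.
If $H$ is infinite, $\Os(G)_J$ has no nonzero finite-dimensional module.
If $H$ is finite, its simple modules are indexed by $G/H$, and all have
dimension $\sqrt{|H|}$.
\end{corollary}

\begin{proof}
The cosets cover $G$, so $\bigcap_g\I(gH)=0$. Every primitive quotient is
a simple algebra of dimension $\dim_\C\Os(H)$. If $H$ is infinite, such an
algebra cannot act faithfully on a finite-dimensional space. If $H$ is
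finite, it is a matrix algebra of size $\sqrt{|H|}$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main}(1) uses neither the support nor the
$R$-form. It applies to every left $\Os(G)$-comodule algebra of at most
countable dimension whose canonical map is bijective. By part (2), the
support can then be read off as the stabilizer of a primitive ideal, which
shows again that it is unique up to conjugacy. \qed
\end{remark}

\section{Connected solvable groups}\label{sec:solvable}

This section treats the principal result of \cite{GIII} on solvable
groups. The method is the one used there, shortened by working with
explicit coordinates and a single filtration.

Let $G=U\rtimes T$ be {\bf connected solvable}, with $U$ unipotent of
dimension $n$ and $T$ a torus with character lattice $\Lambda$. By Lie's
theorem, $\Lie(U)$ has a complete flag of ideals of $\Lie(G)$.
Exponentiating any such flag gives closed normal subgroups
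$U=U_0\supset\cdots\supset U_n=1$ of $G$ with
$U_{i-1}/U_i\cong\mathbb G_a$. Each $A_i:=\Os(G/U_i)$ is a Hopf subalgebra
of $A$, so it is also a subalgebra $B_i$ of $B$. The characters
$X^\lambda$, $\lambda\in\Lambda$, form a basis of $A_0$. Hence $B_0$ is the
{\bf quantum torus} $\C^\eta[\Lambda]$, where
$\eta(\lambda,\mu):=J(X^\lambda,X^\mu)$.

\begin{theorem}[{\cite[Theorem~4.3]{GIII}}]
There are elements $z_i\in B_i$ and derivations $\delta_i$ of $B_{i-1}$
such that $B_i=B_{i-1}[z_i;\delta_i]$ for $1\le i\le n$. Thus
\[
 \Os(G)_J=\C^\eta[\Lambda][z_1;\delta_1]\cdots[z_n;\delta_n].
\]
For suitable positive weights of the $z_i$, the associated graded algebra
is $\C^\eta[\Lambda]\otimes\C[z_1,\ldots,z_n]$.
\end{theorem}

\begin{proof}
Pick $e_i\in\Lie(U_{i-1})\setminus\Lie(U_i)$. Then
$U_{i-1}=U_i\rtimes\exp(\C e_i)$, so the factorization
$x=\exp(z_ne_n)\cdots\exp(z_1e_1)t$ identifies $G$ with
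$\mathbb A^n\times T$, and $A_i=A_0[z_1,\ldots,z_i]$. For $u\in U_{i-1}$ we
have $z_i(ux)=z_i(u)+z_i(x)$. So $z_i(xy)-z_i(x)$ is unchanged when $x$ is
replaced by $ux$; that is,
\begin{equation}\label{eq:triangular}
 \Delta(z_i)-z_i\otimes1\in A_{i-1}\otimes A.
\end{equation}
Give $A_0$ degree $0$. Choose positive integers $\deg z_1,\ldots,\deg z_n$
in turn, so that $\deg z_i$ exceeds the degrees of the first tensor factors
in \eqref{eq:triangular}. In multi-index notation,
$\Delta(X^\lambda z^p)$ is then $X^\lambda z^p\otimes X^\lambda$ plus terms
whose first factor has lower degree. By \eqref{eq:product},
\[
 (X^\lambda z^p)\cdot_J(X^\mu z^q)
 =\eta(\lambda,\mu)X^{\lambda+\mu}z^{p+q}+\text{terms of lower degree}.
\]
This identifies the associated graded algebra. It also shows, by induction
on degree, that the ordered twisted monomials in $z_1,\ldots,z_i$ are a
basis of $B_i$ as a left $B_0$-module. Hence the twisted powers of $z_i$
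are a basis of $B_i$ as a left $B_{i-1}$-module. Finally, for
$a\in A_{i-1}$, \eqref{eq:triangular} shows that $z_i\cdot_Ja$ and
$a\cdot_Jz_i$ both lie in $z_ia+A_{i-1}$. So the commutator with $z_i$
restricts to a derivation $\delta_i$ of $B_{i-1}$, and
$B_i=B_{i-1}[z_i;\delta_i]$.
\end{proof}

\begin{thebibliography}{GIII}

\bibitem[BG]{BG} K. A. Brown and S. Gelaki,
\emph{Twisted unipotent groups}, arXiv:2407.07005.

\bibitem[DT]{DT} Y. Doi and M. Takeuchi,
\emph{Cleft comodule algebras for a bialgebra},
Comm. Algebra \textbf{14} (1986), 801--817.

\bibitem[EG]{EG} P. Etingof and S. Gelaki,
\emph{The classification of triangular semisimple and cosemisimple Hopf
algebras over an algebraically closed field},
Int. Math. Res. Not. (2000), no.~5; arXiv:math/9905168.

\bibitem[G]{G} S. Gelaki,
\emph{Twisting of affine algebraic groups, I},
Int. Math. Res. Not. (2015); arXiv:1406.2987.

\bibitem[GII]{GII} S. Gelaki,
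\emph{Twisting of affine algebraic groups, II}, arXiv:2009.07760.

\bibitem[GIII]{GIII} S. Gelaki,
\emph{Twisting of affine algebraic groups, III}, arXiv:2610.29948.

\bibitem[L]{L} M. Lorenz,
\emph{Group actions and rational ideals},
Algebra Number Theory \textbf{2} (2008); arXiv:0801.3472.

\bibitem[Mo]{Mo} M. Movshev,
\emph{Twisting in group algebras of finite groups},
Funct. Anal. Appl. \textbf{27} (1993), 240--244.

\bibitem[W]{W} N. R. Wallach,
\emph{Real reductive groups I}, Academic Press, 1988.

\end{thebibliography}

\end{document}
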